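\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\PG}{PG}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short classification of the largest sets of $k$-spaces\\
pairwise intersecting in at least a $(k-2)$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'haeseleer, Longobardi, Riet and Storme listed the maximal sets of $k$-spaces
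in $\PG(n,q)$, $n\ge 2k\ge 6$, that pairwise meet in at least a $(k-2)$-space
and have more than
$f(k,q)=\max\{3q^4+6q^3+5q^2+q+1,\ \theta_{k+1}+q^4+2q^3+3q^2\}$ elements.
We give a short elementary proof of this classification. It treats all $k$ at
once and does not use the classification of Erd\H{o}s-Ko-Rado sets of planes.
It also shows that one family, of size $\theta_{n-k}+6q^2$, must be added to
their list of ten. With this addition, the theorem holds for all $n\ge k+3$.
\end{abstract}

\section{Introduction and preliminaries}

Erd\H{o}s, Ko and Rado \cite{EKR} determined how large a family of pairwise
intersecting $k$-subsets of a finite set can be, and Hilton and Milner
\cite{HM} did the same for families without a common element. Both questions
have been studied for $k$-spaces of the projective space $\PG(n,q)$ that
pairwise meet in at least a $t$-space. The largest such sets were found by Hsieh
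\cite{Hsieh} and by Frankl and Wilson \cite{FW}. Theorems of Hilton-Milner type
are proved in \cite{BBC,CLWZ,Dh,LLWW}, and an approximate description of all
large sets is given in \cite{IK}.

When $t$ is close to $k$, one can go much further down the list of maximal sets.
For $t=k-1$ there are only two kinds \cite[Section 9.3]{BCN}. For $t=k-2$, the
first case is that of pairwise intersecting planes. Its large examples were
classified by Blokhuis, Brouwer and Sz\H{o}nyi \cite{BBS} for $n=5$, and by
De Boeck \cite{DB} for $n\geq 5$. The case $t=k-2$, $k\ge3$, is the subject of
the paper \cite{DLRS} by D'haeseleer, Longobardi, Riet and Storme.\footnote{We
refer throughout to the arXiv version of May 2020. We have not compared it with
the text of the journal version.} Put $\theta_m=(q^{m+1}-1)/(q-1)$ and
\[
 f(k,q)=\max\{3q^4+6q^3+5q^2+q+1,\ \theta_{k+1}+q^4+2q^3+3q^2\}.
\]
Their main theorem states that, for $k\ge3$ and $n\ge2k$, a maximal set with
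more than $f(k,q)$ elements is one of ten examples, numbered $(i)$--$(x)$ in
Example~\ref{ex} below. It adds that $(i)$--$(ix)$ are in decreasing order of
size when $n>2k+1$. The proof is a case analysis of triples of elements,
combined with De Boeck's classification.

That list of ten is incomplete. A variant $(ix')$ of their ninth example is
missing, and it contradicts the statement whenever $\theta_{n-k}+6q^2>f(k,q)$,
in particular for all $n\ge 2k+3$ (Proposition~\ref{missing}). We prove the
theorem with this one family added, under weaker hypotheses on both $n$ and the
size (Main Theorem~\ref{main}). When $\theta_{n-k}+6q^2\le f(k,q)$, this gives
the original statement unchanged.

Our proof rests on the following notion. Dimensions are projective, the empty
space has dimension $-1$, and we always assume $k\ge2$ and $n\ge k+3$.

\begin{definition}
Two $k$-spaces are \emph{close} if they meet in at least a $(k-2)$-space or,
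equivalently, span at most a $(k+2)$-space. A \emph{maximal set} is an
inclusion-maximal set of pairwise close $k$-spaces of $\PG(n,q)$.

A $(k-1)$-space $\alpha$ \emph{covers} a $k$-space $X$ if
$\dim(\alpha\cap X)\ge k-2$, and a $(k+1)$-space $\nu$ \emph{covers} $X$ if
$\dim(\nu\cap X)\ge k-1$. A \emph{lower cover} of a set of $k$-spaces is a
$(k-1)$-space that covers all its elements. An \emph{upper cover} is a
$(k+1)$-space that covers all its elements.
\end{definition}

Duality replaces $k$ by $n-k-1$. It preserves closeness and our assumptions on
$k$ and $n$, and it interchanges lower and upper covers.

The idea of sorting intersecting families by their covers is standard; see
\cite{BBC,CLWZ}, where the counting argument of Lemma~\ref{count} also appears.
The examples other than $(ix')$ are those of \cite{DLRS}, and their versions for
planes are in \cite{BBS,DB}. No theorem from these papers is used. We need only
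Grassmann's identity and three elementary facts on lines, where a line is
considered to meet itself.
\begin{itemize}
\item[(F1)] Pairwise intersecting lines are concurrent or coplanar.
\item[(F2)] Two skew lines have $(q+1)^2$ transversals. Two transversals meet if
and only if they share a point on one of the two lines, so each meets exactly
$2q+1$ transversals.
\item[(F3)] The transversals of three pairwise skew lines of a solid form a
regulus, and the transversals of any three lines of a regulus form the opposite
regulus.
\end{itemize}

For subspaces $\alpha$ and $X$, the \emph{projection} of $X$ from $\alpha$ is
$\overline X=\langle\alpha,X\rangle/\alpha$. We identify a subspace through
$\alpha$ with its projection. The projection of $X\cap Y$ lies in
$\overline X\cap\overline Y$, so for all subspaces $X,Y$,
\begin{equation}\label{proj}
 \dim(X\cap Y)\le \dim(X\cap Y\cap\alpha)+\dim(\overline X\cap\overline Y)+1 .
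\end{equation}

Let $\alpha$ be a $(k-1)$-space and let $\Pi=\PG(n,q)/\alpha$, a projective
space of dimension $s=n-k$. If a $k$-space $X$ is covered by $\alpha$ and does
not contain $\alpha$, then $H=X\cap\alpha$ is a hyperplane of $\alpha$ and
$m=\overline X$ is a line of $\Pi$. We call $(H,m)$ the \emph{label} of $X$.
Each pair $(H,m)$ is the label of $q^2$ $k$-spaces, namely the lines of the
plane $m/H$ that miss the point $\alpha/H$.

\begin{lemma}\label{basic}
Let $\alpha$ be a $(k-1)$-space.
\begin{itemize}
\item[$a)$] Two $k$-spaces with labels $(H,m)$ and $(H',m')$ are close if and
only if $H=H'$ or $m$ meets $m'$.
\item[$b)$] A $k$-space $X\supset\alpha$ is close to every $k$-space covered by
$\alpha$. It is close to a $k$-space $Y$ not covered by $\alpha$ if and only if
$\langle\alpha,Y\rangle$ is a $(k+2)$-space containing $X$.
\end{itemize}
\end{lemma}

\begin{proof}
$a)$ If $H=H'$, the two spaces share a $(k-2)$-space. If $m$ meets $m'$, they
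lie in a common $(k+2)$-space. Otherwise \eqref{proj} bounds the dimension of
their intersection by $(k-3)-1+1=k-3$.

$b)$ The first claim is immediate. For the second, $\langle X,Y\rangle$ contains
$\langle\alpha,Y\rangle$, which has dimension at least $k+2$.
\end{proof}

A \emph{system} $\cL$ assigns a set $L_H$ of lines of $\Pi$ to each of the
$h=\theta_{k-1}$ hyperplanes $H$ of $\alpha$. Let $\cS(\alpha,\cL)$ consist of
all $k$-spaces through $\alpha$ and all $k$-spaces with a label $(H,m)$ such
that $m\in L_H$. Then
\begin{equation}\label{size}
 |\cS(\alpha,\cL)|=\theta_s+q^2N,\qquad\text{where } N=\sum_H|L_H| .
\end{equation}

\begin{example}\label{ex}
All examples but the last have the form $\cS(\alpha,\cL)$. Below, $H_1,H_2,H_3$
are distinct hyperplanes of $\alpha$, and $L_j=L_{H_j}$. The letters $w$, $c$,
$\tau$ denote points, lines and planes of $\Pi$. For $w\in\tau$, the pencil of
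lines through $w$ in $\tau$ is written $[w,\tau]$.
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
 & exceptional sets $L_j$ & every other $L_H$ & $N$\\
\midrule
$(i)$ & $L_1$: all lines & $\emptyset$ & $\theta_s\theta_{s-1}/(q+1)$\\
$(ii)$ & none & lines through $w$ & $h\theta_{s-1}$\\
$(iii)$ & $L_1$: lines meeting $c$ & $\{c\}$ & $h+q(q+1)\theta_{s-2}$\\
$(iv)$ & $L_1$: lines through $w$ or in $\tau$ & $[w,\tau]$ &
   $\theta_{s-1}+q^2+(h-1)(q+1)$\\
$(v)$ & none & lines in $\tau$ & $h\theta_2$\\
$(vi)$ & $L_1=[w_1,\tau_1]\cup[w_2,\tau_2]$, & $\{c\}$, where & $h+4q$\\
       & $L_2=[w_1,\tau_2]\cup[w_2,\tau_1]$ & $c=w_1w_2=\tau_1\cap\tau_2$ & \\
$(vii)$ & $L_2$: two skew lines, $L_1$: their transversals & $\emptyset$ &
   $(q+1)^2+2$\\
$(viii)$ & $L_1,L_2$: a regulus and its opposite & $\emptyset$ & $2q+2$\\
$(ix)$, $(ix')$ & $L_1,L_2,L_3$: the three pairs of & $\emptyset$ & $6$\\
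       & opposite edges of a tetrahedron & & \\
\bottomrule
\end{tabular}
\end{center}
The space $H_1\cap H_2\cap H_3$ has dimension $k-3$ in $(ix)$, and dimension
$k-4$ in $(ix')$, which requires $k\geq3$. Example $(x)$ consists of all
$k$-spaces in a fixed $(k+2)$-space.
\end{example}

\begin{remark}
For $k\ge 3$, Examples $(i)$--$(x)$ are the examples with the same numbers in
\cite[Example 1.8]{DLRS}. To see this, read $w$, $c$, $\tau$ as subspaces of
dimensions $k$, $k+1$, $k+2$ through $\alpha$. The conditions on a $k$-space $X$
in $(i)$--$(v)$ then become:
\begin{itemize}
\item[$(i)$] $X\supset H_1$;
\item[$(ii)$] $\dim(X\cap w)\ge k-1$;
\item[$(iii)$] $X\subset c$, or both $X\supset H_1$ and $\dim(X\cap c)\ge k-1$;
\item[$(iv)$] at least two of $X\supset H_1$, $\dim(X\cap w)\ge k-1$ and
$X\subset\tau$;
\item[$(v)$] $X\supset\alpha$, or both $X\subset\tau$ and
$\dim(X\cap\alpha)\ge k-2$.
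\end{itemize}
For $(vi)$, choose a point $P_{AB}\in H_1\cap H_2$ and a hyperplane $\eta$ of
$c$ that misses it. The spaces $\lambda,\lambda_A,\lambda_B,\pi_A,\pi_B$ of
\cite{DLRS} are the intersections of $\eta$ with $\alpha,H_1,H_2,w_1,w_2$, their
$\rho_j$ is $\tau_j$, and their $\alpha$ is $c$. In $(vii)$--$(ix)$, their
spaces $\gamma$, $\langle\gamma,l\rangle$ and $\langle\gamma,P_j\rangle$ are
$H_1\cap H_2$, $\alpha$ and $H_j$.
\end{remark}

From now on $\cS$ is a maximal set. In Section~\ref{cover} we determine $\cS$
when it has a cover, by solving a problem about lines. In Section~\ref{nocover}
we show that $\cS$ is small when it has none. Section~\ref{final} combines the
two results.

\section{The set $\cS$ has a cover}\label{cover}

\subsection{There is a lower cover}

For a set $M$ of lines of $\Pi$, let $M^\perp$ be the set of lines that meet
every line of $M$. If $M^\perp$ contains two lines of a pencil, it contains the
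whole pencil. Call a system $\cL$ \emph{saturated} if
\begin{equation}\label{sat}
 L_H=\Bigl(\,\bigcup_{H'\ne H}L_{H'}\Bigr)^{\perp}
 \qquad\text{for every hyperplane $H$ of $\alpha$.}
\end{equation}

\begin{prop}\label{reduce}
The maximal sets with lower cover $\alpha$ are precisely the sets
$\cS(\alpha,\cL)$ with $\cL$ saturated.
\end{prop}

\begin{proof}
Let $\alpha$ be a lower cover of $\cS$, and let $L_H$ be the set of lines $m$
such that $(H,m)$ is the label of an element of $\cS$. By Lemma~\ref{basic} and
maximality, $\cS$ contains all $k$-spaces through $\alpha$, and it contains a
$k$-space with label $(H,m)$ exactly when $m$ belongs to the right-hand side of
\eqref{sat}. So $\cL$ is saturated and $\cS=\cS(\alpha,\cL)$.

Conversely, let $\cL$ be saturated. By Lemma~\ref{basic}, the elements of
$\cS(\alpha,\cL)$ are pairwise close, and no further $k$-space covered by
$\alpha$ can be added. Nor can any other $k$-space be added, since the
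$k$-spaces through $\alpha$ do not lie in a $(k+2)$-space.
\end{proof}

\begin{theorem}\label{lower}
If $\cS$ has a lower cover, then it is one of Examples $(i)$--$(ix)$ or $(ix')$.
\end{theorem}

\begin{proof}
Write $\cS=\cS(\alpha,\cL)$ with $\cL$ saturated, and put
$C=(\bigcup_H L_H)^\perp$. By \eqref{sat}, $C\subseteq L_H$ for all $H$. Call
$H$ \emph{special} if $L_H$ contains two skew lines. If $H$ is not special, then
each line of $L_H$ meets all lines of the system, so $L_H=C$.

\smallskip
\textsc{Case 1.} \emph{No hyperplane is special.} Then $C=C^\perp$, so $C$ is a
maximal set of pairwise intersecting lines. By (F1), we have $(ii)$ or $(v)$.

\smallskip
\textsc{Case 2.} \emph{Only $H_1$ is special.} Then $L_1=C^\perp$. If $|C|\le1$,
we have $(i)$ or $(iii)$. Otherwise $C$ contains two lines of a pencil
$[w,\tau]$, hence the whole pencil, and every line of $L_1$ passes through $w$
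or lies in $\tau$. Of two skew lines of $L_1$, one passes through $w$ and is not
in $\tau$, and the other lies in $\tau$ and misses $w$. The lines of
$C\subseteq L_1$ meet both. Hence $C=[w,\tau]$, and we have $(iv)$.

\smallskip
\textsc{Case 3.} \emph{Two hyperplanes $H_1,H_2$ are special.} Take skew lines
$a,a'\in L_1$ and skew lines $b,b'\in L_2$. They form a quadrilateral that spans
a solid. Name its vertices and diagonals so that
\[
 a=Q_1Q_2,\quad a'=Q_3Q_4,\qquad b=Q_1Q_3,\quad b'=Q_2Q_4,\qquad
 c=Q_1Q_4,\quad c'=Q_2Q_3 .
\]
By (F2), the only lines that meet all four lines of two of these pairs are the
lines of the third pair. So if a third hyperplane $H_3$ is special, then
$L_3=\{c,c'\}$, $L_1=\{a,a'\}$, $L_2=\{b,b'\}$, and all other $L_H$ are empty.
This is $(ix)$ or $(ix')$.

Suppose that no third hyperplane is special. Then $L_1=L_2^\perp$,
$L_2=L_1^\perp$, and every other $L_H$ equals $C=L_1\cap L_2$. If $L_1$ or $L_2$
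has only two lines, we have $(vii)$. So assume that both have at least three,
and take $x\in L_1\setminus\{a,a'\}$, a transversal of $b$ and $b'$.

If $x$ is skew to $a$ and $a'$, then by (F3) the set $L_2$ lies in a regulus,
$L_1=L_2^\perp$ is the opposite regulus, and $L_2=L_1^\perp$ is the whole
regulus. This is $(viii)$.

Otherwise $x$ contains one of the four vertices by (F2), and by symmetry we may
assume $Q_1\in x$. Put $\tau_1=\langle Q_1,Q_2,Q_4\rangle$ and
$\tau_2=\langle Q_1,Q_3,Q_4\rangle$. The lines $a$ and $x$ belong to the pencil
$[Q_1,\tau_1]$, so $c\in L_1$ and
\[
 L_2\subseteq\{a,a',c\}^\perp=[Q_1,\tau_2]\cup[Q_4,\tau_1].
\]
A third line of $L_2$ shares one of these two pencils with $b$ or $b'$. So
$c\in L_2$ and
\[
 L_1\subseteq\{b,b',c\}^\perp=[Q_1,\tau_1]\cup[Q_4,\tau_2].
\]
Each line of the first union meets each line of the second, so both inclusions
are equalities. This is $(vi)$.
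\end{proof}

\subsection{There is an upper cover but no lower cover}

\begin{corollary}\label{upper}
If $\cS$ has an upper cover but no lower cover, then $\cS$ is Example $(x)$ or
$|\cS|\le\theta_{k+1}+q^4+2q^3+3q^2$.
\end{corollary}

\begin{proof}
Each of Examples $(ii)$--$(vi)$ has an upper cover: some line of $\Pi$ meets all
lines of the system, and the corresponding $(k+1)$-space covers all elements.
The dual $\cS^*$ of $\cS$ has a lower cover but no upper cover. By
Theorem~\ref{lower}, it is therefore one of $(i)$, $(vii)$, $(viii)$, $(ix)$,
$(ix')$, with $s=n-(n-k-1)=k+1$. If it is $(i)$, then $\cS$ is $(x)$. Otherwise
$N\le(q+1)^2+2$, and \eqref{size} gives the bound.
\end{proof}

\section{The set $\cS$ has no cover}\label{nocover}

In this section $\cS$ has neither a lower nor an upper cover. This hypothesis is
self-dual, so the dual of each lemma holds as well. We will show that $|\cS|$ is
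at most
\[
 g(q)=2q(q+1)^3+q+1=2q^4+6q^3+6q^2+3q+1 .
\]

\begin{lemma}\label{through}
Let $\alpha$ be a $(k-1)$-space contained in an element of $\cS$. For each
$Y\in\cS$ not covered by $\alpha$, the space $\langle\alpha,Y\rangle$ has
dimension $k+2$. If $\rho_\alpha$ is the intersection of all these spaces, then
the elements of $\cS$ through $\alpha$ are the $k$-spaces between $\alpha$ and
$\rho_\alpha$. Their number is $1$, $q+1$ or $\theta_2$.
\end{lemma}

\begin{proof}
There is at least one such $Y$. Apply Lemma~\ref{basic}$\,b)$ and maximality.
\end{proof}

Let $r$ be the largest number of elements of $\cS$ through a $(k-1)$-space or in
a $(k+1)$-space. By Lemma~\ref{through} and its dual, $r\in\{1,q+1,\theta_2\}$.

\begin{lemma}\label{count}
At most $r\theta_2$ elements of $\cS$ contain a given $(k-2)$-space. Dually, at
most $r\theta_2$ lie in a given $(k+2)$-space.
\end{lemma}

\begin{proof}
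Let $\pi$ be a $(k-2)$-space. As there is no lower cover, some $Y\in\cS$ does
not contain $\pi$. Project from $\pi$. Then
$\dim\overline Y=k-1-\dim(Y\cap\pi)\ge2$, so we can fix a plane in
$\overline Y$. If $X\in\cS$ contains $\pi$, then \eqref{proj} gives
$\dim(\overline X\cap\overline Y)\ge\dim\overline Y-2$, so $\overline X$ meets
this plane. Each of its $\theta_2$ points is a $(k-1)$-space, and lies in at
most $r$ elements of $\cS$.
\end{proof}

\begin{lemma}\label{outer}
Let $\alpha$ be a $(k-1)$-space contained in an element of $\cS$, and let
$Y\in\cS$ not be covered by $\alpha$. Put $\gamma=\alpha\cap Y$, a
$(k-3)$-space. Suppose that $X\in\cS$ is covered by $\alpha$ and does not lie in
$\langle\alpha,Y\rangle$. Then $X$ has a label $(H,m)$ such that
$\gamma\subset H$ and $m$ meets the plane $\overline Y$ in exactly one point.
At most $q$ elements of $\cS$ have this label.
\end{lemma}

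\begin{proof}
By Lemma~\ref{through}, $X$ does not contain $\alpha$, so it has a label
$(H,m)$. Since $m\not\subset\overline Y$, inequality \eqref{proj} gives
\[
 k-2\le\dim(X\cap Y)\le\dim(H\cap\gamma)+\dim(m\cap\overline Y)+1\le(k-3)+0+1 .
\]
Equality holds throughout, which proves the first claim.

Now regard $m$ as a $(k+1)$-space and let $\delta=m\cap Y$. By \eqref{proj},
$\dim\delta\le k-2$. So $X'\cap Y=\delta$ for every $X'\in\cS$ with label
$(H,m)$, and $X'$ lies between the $(k-1)$-space $\langle H,\delta\rangle$ and
$m$. There are $q+1$ such $k$-spaces, and one of them,
$\langle\alpha,\delta\rangle$, contains $\alpha$.
\end{proof}

\begin{theorem}\label{small}
If $\cS$ has no cover, then $|\cS|\le g(q)$.
\end{theorem}

We treat the three values of $r$ in turn.

\subsection{The number $r$ equals $1$}

Fix $A\in\cS$. Every other element $X$ meets $A$ in a $(k-2)$-space, which is a
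line $\ell_X$ of the dual space of $A$. By Lemma~\ref{count}, each of these
$(k-2)$-spaces lies in at most $\theta_2$ elements of $\cS$, including $A$. The
lines $\ell_X$ are not concurrent, since a common point would be a lower cover.
If they pairwise meet, then they are coplanar by (F1), and $|\cS|\le\theta_2^2$.

Whenever $\ell_X$ and $\ell_{X'}$ are skew, we have $\dim(X\cap X'\cap A)=k-4$,
and \eqref{proj}, applied to the projection from $A$, gives
$\langle A,X\rangle=\langle A,X'\rangle$. So if there is a skew pair
$\ell_B,\ell_{B'}$, then every $X\in\cS$ either lies in the $(k+2)$-space
$\langle A,B\rangle=\langle A,B'\rangle$, or has $\ell_X$ among the $(q+1)^2$
transversals of this pair. In both cases,
\[
 |\cS|\le\theta_2+(q+1)^2\theta_2<g(q).
\]

\subsection{The number $r$ equals $q+1$}

By duality, we may assume that a $(k-1)$-space $\alpha$ lies in $q+1$ elements
of $\cS$. Then $\nu=\rho_\alpha$ is a $(k+1)$-space. If $X\in\cS$ is not covered
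by $\alpha$, then $\langle\nu,X\rangle=\langle\alpha,X\rangle$ is a
$(k+2)$-space, so $\nu$ covers $X$. Choose $Y\in\cS$ not covered by $\alpha$ and
$Z\in\cS$ not covered by $\nu$. Then $\alpha$ covers $Z$, so the $(k-2)$-space
$\nu\cap Z$ lies in $\alpha$. We claim that every $X\in\cS$
\begin{itemize}
\item lies in one of the $q+1$ $(k+2)$-spaces between $\nu$ and
$\langle\nu,Z\rangle$, or
\item contains one of the $q+1$ $(k-2)$-spaces between $\alpha\cap Y$ and
$\alpha$.
\end{itemize}
If $X$ is not covered by $\alpha$, then it is covered by $\nu$ and does not
contain $\nu\cap Z$. By the dual of Lemma~\ref{outer}, it lies in
$\langle\nu,Z\rangle$, so the first alternative holds. In particular,
$\langle\alpha,Y\rangle=\langle\nu,Y\rangle$ is one of these $(k+2)$-spaces. If
$X$ is covered by $\alpha$, then by Lemma~\ref{outer} it lies in
$\langle\alpha,Y\rangle$ or the second alternative holds. This proves the claim.

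By Lemma~\ref{count}, each of these $2(q+1)$ subspaces is incident with at most
$(q+1)\theta_2$ elements of $\cS$, among which are the $q+1$ elements between
$\alpha$ and $\nu$. Hence
\[
 |\cS|\le(q+1)+2(q+1)\cdot(q+1)(\theta_2-1)=g(q).
\]

\subsection{The number $r$ equals $\theta_2$}

By duality, we may assume that a $(k-1)$-space $\alpha$ lies in $\theta_2$
elements of $\cS$. Then $\rho=\rho_\alpha$ is a $(k+2)$-space, and
$\rho=\langle\alpha,Y\rangle$ for every $Y\in\cS$ not covered by $\alpha$. Fix
one such $Y$. At most $\theta_2^2$ elements of $\cS$ lie in $\rho$. The others
are covered by $\alpha$, and we call them \emph{outer}. By Lemma~\ref{outer},
their labels $(H,m)$ involve at most $q+1$ hyperplanes $H$, each line $m$ meets
the plane $\rho/\alpha$, and each label is used at most $q$ times. Let $M$ be
the set of lines in these labels.

\smallskip
\textsc{Case 1.} \emph{The lines of $M$ pairwise meet.} They do not all pass
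through a point $w$ of $\rho/\alpha$. Otherwise every outer element would meet
the $k$-space $w$ in at least a $(k-1)$-space, and any $(k+1)$-space between $w$
and $\rho$ would be an upper cover. By (F1), the lines of $M$ are therefore
coplanar, or they join a fixed point outside $\rho/\alpha$ to points of
$\rho/\alpha$. So $|M|\le\theta_2$, and
\[
 |\cS|\le\theta_2^2+q(q+1)\theta_2=2\theta_2^2-\theta_2<g(q).
\]

\textsc{Case 2.} \emph{There are skew lines $m,m'\in M$.} By
Lemma~\ref{basic}$\,a)$, they occur with the same hyperplane $H_0$. At most
$2\theta_2^2-\theta_2$ elements of $\cS$ lie in $\rho$ or contain $H_0$, by
Lemma~\ref{count} and because the $\theta_2$ elements through $\alpha$ do both.

The remaining elements are outer. Their labels involve at most $q$ hyperplanes,
and their lines are transversals of $m$ and $m'$. If only one hyperplane occurs,
there are at most $(q+1)^2\le q(2q+1)$ labels. If several occur, then the lines
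that occur with any one of them all meet a fixed transversal, by
Lemma~\ref{basic}$\,a)$. By (F2), there are again at most $q(2q+1)$ labels.
Hence
\[
 |\cS|\le2\theta_2^2-\theta_2+q^2(2q+1)=g(q).
\]
This completes the proof of Theorem~\ref{small}.\qed

\section{Main Theorem}\label{final}

\begin{mtheorem}\label{main}
Let $k\ge3$ and $n\ge k+3$, which includes all $n\ge2k$. Let $\cS$ be a maximal
set of $k$-spaces of $\PG(n,q)$ pairwise intersecting in at least a
$(k-2)$-space. Suppose that $|\cS|>f(k,q)$ or, more generally, that
\[
 |\cS|>\max\{g(q),\ \theta_{k+1}+q^4+2q^3+3q^2\}.
\]
Then $\cS$ is one of Examples $(i)$--$(x)$ or Example $(ix')$.

For $n>2k+1$, the sizes of $(i)$--$(ix)$ decrease strictly in this order, except
that $(viii)$ and $(ix)$ have equal size when $q=2$. Example $(ix')$ has the
same size as $(ix)$.
\end{mtheorem}

\begin{proof}
The second hypothesis follows from the first, because
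\[
 3q^4+6q^3+5q^2+q+1-g(q)=q^4-q^2-2q>0 .
\]
By Theorem~\ref{small}, $\cS$ has a cover. If it has a lower cover,
Theorem~\ref{lower} applies. If not, it is Example $(x)$ by
Corollary~\ref{upper}.

For the sizes, use \eqref{size}. The eight differences between consecutive
values of $N$ in Example~\ref{ex} are
\begin{gather*}
 \theta_{s-1}\Bigl(\frac{\theta_s}{q+1}-h\Bigr),\qquad
 q(h-q-1)\theta_{s-2},\qquad q^2(q\theta_{s-3}-\theta_{k-2}),\qquad
 \theta_{s-1}-\theta_{k+1}+q^2,\\
 q\bigl((q+1)h-4\bigr),\qquad h-q^2+2q-3,\qquad q^2+1,\qquad 2q-4 .
\end{gather*}
Since $s\ge k+2$ and $h=\theta_{k-1}\ge\theta_2$, the first seven are positive.
\end{proof}

Finally, we check that the additional family is needed.

\begin{prop}\label{missing}
For $k\ge3$, Example $(ix')$ is a maximal set of size $\theta_{n-k}+6q^2$. If
this size exceeds $f(k,q)$, as it does for all $n\ge2k+3$, then the set is none
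of Examples $(i)$--$(x)$.
\end{prop}

\begin{proof}
By (F2), the lines meeting two pairs of opposite edges of a tetrahedron are the
edges of the third pair, and no line meets all six edges. So the system is
saturated, and Proposition~\ref{reduce} gives maximality. If $n\ge2k+3$, then
$\theta_{n-k}\ge\theta_6>3q^4+6q^3+5q^2+q+1$ and
$\theta_{n-k}\ge\theta_{k+1}+q^6$, so the size exceeds $f(k,q)$.

Whenever $\theta_{n-k}+6q^2>f(k,q)$, we have $n>2k+1$, so Examples
$(i)$--$(vii)$ are strictly larger than $(ix')$. The elements of $(viii)$ or
$(ix)$ share a $(k-3)$-space, whereas those of $(ix')$ share only the
$(k-4)$-space $H_1\cap H_2\cap H_3$. They also span $\PG(n,q)$, unlike the
elements of $(x)$.
\end{proof}

\begin{remark}
For instance, in $\PG(9,2)$, Example $(ix')$ is a maximal set of $151$ solids
without a common point, while $f(3,2)=119$.

In \cite{DLRS} this family falls under Case~2 of Section~2.4.1, with solids $A$,
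$B$, $C$ that have labels $(H_1,Q_1Q_2)$, $(H_2,Q_1Q_3)$, $(H_3,Q_2Q_3)$. The
count there considers the planes in which the solids outside
$\langle A,B\rangle$ meet this $5$-space, and allows at most $q^2$ such solids
for each plane. That is justified for a plane that meets another of these planes
in a single point. But our plane $\alpha$, called $\langle P,Q,R\rangle$ there,
meets all the others in lines, and every solid through it belongs to the set.
\end{remark}

\end{document}
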